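# The Callias Index Formula in a Mobility Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Callias' index formula survives disorder which destroys the Fredholm property. Let $L=\mathcal Q+\Phi+W_\omega$ be a Callias operator in $\mathbb R^n$ perturbed by a non-decaying random matrix potential, for instance a Gaussian one of small variance. The spectrum of the supersymmetric operator
$$H=\begin{pmatrix}0&L^*\\ L&0\end{pmatrix}$$
then fills the real line and is pure point near zero. Nevertheless, with probability one, $\dim\ker(L)-\dim\ker(L^*)$ is given by Callias' surface integral.

More generally, we show that this difference is non-random and homotopy invariant throughout the regime of localization at zero energy. For scalar disorder of arbitrary strength we obtain a formula in which the sign of $\Phi$ is replaced by an integer-valued function of $\Phi$. This function can jump only at masses where localization fails, and we prove that such a mass always exists.

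## 1. Introduction

In short, this paper shows that the formula of Callias [Ca78] goes on counting zero modes after disorder has closed the spectral gap. We first recall the formula.

Let $n\ge2$, $\hat n=\lfloor n/2\rfloor$, $d\in\mathbb N$, and $N=2^{\hat n}d$. With the generators $\gamma_j$ of the Euclidean Dirac algebra from [GW16, App. A], put $\mathcal Q=\sum_j\gamma_j\partial_j$ in $L^2(\mathbb R^n)^N$. For a locally bounded measurable $V\colon\mathbb R^n\to\mathbb C^{N\times N}$ we consider
$$L=\mathcal Q+V,\qquad H=\begin{pmatrix}0&L^*\\ L&0\end{pmatrix}$$
on their maximal domains. Whenever both kernels are finite-dimensional we write
$$\operatorname{ind}(L)=\dim\ker(L)-\dim\ker(L^*),$$
whether or not $L$ is Fredholm.

For odd $n\ge 3$, a *Callias potential* is a self-adjoint $\Phi\in C_b^2(\mathbb R^n;\mathbb C^{d\times d})$ such that, for some $c>0$, $\delta>1/2$, and all large $|x|$,
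$$|\Phi(x)|\ge cI_d,\qquad \nabla\Phi(x)=O(|x|^{-1}),\qquad \nabla^2\Phi(x)=O(|x|^{-1-\delta}).$$
For a $C^1$ family $P$ of orthogonal projections on a sphere $S$ centered at the origin, set
$$\operatorname{ch}(P)=\frac1{\hat n!}\Big(\frac{i}{2\pi}\Big)^{\hat n}\int_S\operatorname{tr}\big(P(dP)^{n-1}\big)\in\mathbb Z .$$
In the form proved by Gesztesy and Waurick [GW16, Theorem 1.1], Callias' theorem says that $\mathcal Q+\Phi$ is Fredholm and
$$\operatorname{ind}(\mathcal Q+\Phi)=\operatorname{ch}(P_+),\qquad P_+=\tfrac12(I_d+\operatorname{sgn}\Phi),\tag{1.1}$$
where $P_+$ is restricted to any large sphere.

The last section of [GW16] begins the study of what remains of (1.1) when $L$ is not Fredholm. Disorder is a basic instance of this problem. The zero modes predicted by (1.1) are regarded as topologically protected (see, e.g., [TK10]), but Fredholm theory protects them only while the gap stays open. A Gaussian potential closes the gap, however small its variance.

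**Hypothesis 1.1.** The vectors $\omega_j\in\mathbb R^r$, $j\in\mathbb Z^n$, are independent and identically distributed, with a bounded density and finite moments of all orders.

We assume this throughout. Given bounded measurable functions $w_1,\dots,w_r\colon\mathbb R^n\to\mathbb C^{N\times N}$, let
$$W_\omega(x)=\sum_{a=1}^r\omega_{\lfloor x\rfloor,a}\,w_a(x).$$
No sign or symmetry is required of the $w_a$. Thus random Higgs fields and random gauge fields are both included.

**Theorem 1.2.** *Let $n\ge3$ be odd and let $\Phi$ be a Callias potential. There is $\varepsilon>0$ such that for $m\ge1$ and $0\le\lambda\le\varepsilon m^{1/2}$ the operator $L_\omega=\mathcal Q+m\Phi+\lambda W_\omega$ has the following properties.*

*(i) Almost surely, $\ker(H_\omega)$ is finite-dimensional, its elements satisfy $e^{|x|^\beta}u\in L^2$ for all $\beta<1$, and*
$$\operatorname{ind}(L_\omega)=\operatorname{ch}(P_+).$$

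*(ii) Almost surely, $H_\omega$ has pure point spectrum in a non-random neighborhood of $0$.*

*(iii) Suppose that $\lambda>0$, $w_1=I_N$, and the law of $\omega_0$ has full support. Then $\sigma(H_\omega)=\mathbb R$ almost surely, so $L_\omega$ is not Fredholm. Moreover, $\ker(H_\omega)=\{0\}$ for a dense $G_\delta$ set of $\omega$ in the product topology.*

The theorem covers weak disorder at fixed mass, and arbitrary disorder at large mass. By (iii), the words "almost surely" cannot be removed from (i).

The underlying result is not perturbative. A *model* is a tuple $v=(v_0,\dots,v_r)$ in $L^\infty(\mathbb R^n;\mathbb C^{N\times N})^{r+1}$, with norm $\|v\|=\sum_a\|v_a\|_\infty$. It defines the potential
$$V_\omega(x)=v_0(x)+\sum_{a=1}^r\omega_{\lfloor x\rfloor,a}v_a(x).$$
A *cube* is a set $\Lambda=y+[0,\ell)^n$ with $y\in\mathbb Z^n$, $\ell\in\mathbb N$, and $t\Lambda$ is its concentric dilate.

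**Definition 1.3.** A cube $\Lambda$ of side $\ell$ is *$E$-good* if, for all $u\in H^1_{\rm loc}$,
$$\|u\|_{L^2(\Lambda)}\le e^{\sqrt\ell}\,\|(H-E)u\|_{L^2(3\Lambda)}+4^{-n}\|u\|_{L^2(3\Lambda)},\tag{1.2}$$
and *$E$-bad* otherwise. A model is *localized* if there is $R_0$ such that, for every $q$,
$$\mathbb P(\Lambda\text{ is $0$-bad})=O(\ell^{-q}),\qquad \ell\to\infty,$$
uniformly over cubes with $3\Lambda\subset\{|x|>R_0\}$.

It suffices to verify such a bound at one scale (Theorem 5.3). The customary mobility gap hypothesis, decay of fractional moments of the resolvent, implies it (Remark 5.5).

**Theorem 1.4.** *Let $n\ge2$. The localized models form an open set, and the following hold for every localized $v$.*

*(i) Almost surely, $\ker(H_\omega)$ is finite-dimensional, its elements decay as in Theorem 1.2, and $\operatorname{ind}(L_\omega)$ equals a non-random integer $\operatorname{Ind}(v)$.*

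*(ii) $\operatorname{Ind}$ is locally constant, and is unaffected by changes of $v$ on a bounded set.*

*(iii) Almost surely, $H_\omega$ has pure point spectrum in a non-random neighborhood of $0$.*

*In addition, $(v_0,0,\dots,0)$ is localized whenever $\mathcal Q+v_0$ is Fredholm.*

Hence (1.1) persists along every deformation until localization breaks down. In every dimension, the index of any Fredholm operator $\mathcal Q+v_0$ is almost surely stable under weak, possibly unbounded, disorder.

For scalar disorder we can describe the index in every localized phase. Let $n\geq 3$ be odd, and let $w_1,\dots,w_r$ be bounded, real-valued, $\mathbb Z^n$-periodic functions of any size. Let $\mathcal M$ be the set of masses $m\in\mathbb R$ for which $\mathcal Q+m+W_\omega$, with $d=1$, is localized.

**Theorem 1.5.** *The set $\mathcal M$ is open and contains all $m$ with $|m|$ large. There is a locally constant function $\nu\colon\mathcal M\to\mathbb Z$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with the following property.*

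*Let $d\in\mathbb N$, and let $\Phi\in C^1_b(\mathbb R^n;\mathbb C^{d\times d})$ be self-adjoint with $\nabla\Phi=O(|x|^{-1})$. Assume that for large $|x|$ the eigenvalues of $\Phi(x)$ stay in a compact subset of $\mathcal M$. Then $\mathcal Q+\Phi+W_\omega$ is localized and, almost surely,*
$$\operatorname{ind}(\mathcal Q+\Phi+W_\omega)=\sum_J\nu(J)\operatorname{ch}(P_J).\tag{1.3}$$
*Here $J$ runs over the components of $\mathcal M$, and $P_J$ is the spectral projection of $\Phi$ for $J$ on any large sphere.*

*In particular, $\mathcal M\ne\mathbb R$: for every such disorder there is a mass at which localization at zero energy fails.*

For $W_\omega=0$ one has $\mathcal M=\mathbb R\setminus\{0\}$, the function $\nu$ is the Heaviside function, and (1.3) reduces to (1.1).

The proof consists of three steps.

**Step (1): An index theory with subexponential losses.** If all large cubes far from the origin are good, then $e^{|x|^{1/3}}L$ is Fredholm with index $\operatorname{ind}(L)$. This index is stable under changes of the potential near infinity which preserve the estimates. Such changes need not be small or relatively compact.

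**Step (2): Excluding resonances.** The chiral symmetry makes the spectrum of $H$ symmetric about zero, so the monotonicity behind the usual Wegner estimate is absent. We use a resampling argument to show that a typical configuration in a large cube can be made good by altering it in a few small cubes. Analyticity in the altered variables then bounds the probability of a resonance.

**Step (3): Computing the index.** We compare two nearby models by gluing them along a large sphere. This gives homotopy invariance, and (1.3) follows from Bott periodicity.

We turn to earlier work. For the Fredholm theory see [BS78], [An93], [GW16], and [SS23]. Beyond it, Kottke [Ko15] treats potentials whose kernel at infinity has constant rank. Fürst [Fü25], [Fü26] obtains trace formulas and regularized indices without invertibility at infinity. These results concern potentials with asymptotically regular behavior and do not apply to non-decaying disorder.

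Invariants in a mobility gap go back to [BES94], [AG98], and [EGS05], and were constructed for chiral systems in [PS16]. They describe the bulk or an edge. The result closest to ours is that of Graf and Shapiro [GS18], who count the zero modes at the end of a disordered one-dimensional chain. We know of no earlier index theorem for a point defect in dimension $n\ge2$ in this regime. Deducing delocalization from the jump of an index follows [GKS07] in spirit. Localization for Dirac operators near the edges of an open gap is proved in [BCZ19].

Our multiscale argument descends from [FS83] and [DK89]. The replacement of Wegner's estimate by Cartan's lemma is due to Bourgain [Bo09] (see also [Kr12]), and the resampling lemma is that of Moser and Tardos [MT10]. The category argument follows [Si95].

We do not determine $\mathcal M$ at strong disorder, and we do not identify $\nu$ with the noncommutative winding number of [PS16].

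Section 2 fixes notation and Section 3 carries out Step (1). Sections 4 and 5 contain Step (2). The index theorems are proved in Sections 6 and 7, and the spectral assertions in Section 8.

## 2. Notational Conventions

We write $\|u\|_S$ for the $L^2$-norm over $S$, and $|\omega_j|$ for the maximum norm. Let $\mathcal D$ be the operator $H$ for $V=0$. For $u\in H^1(\mathbb R^n)$ and Lipschitz $\chi$,
$$\|\mathcal Du\|=\|\nabla u\|,\qquad \|[\mathcal D,\chi]u\|=\big\||\nabla\chi|\,u\big\|.\tag{2.1}$$
The usual cutoff argument shows that $H$ is self-adjoint with core $C_0^\infty$, and that $u,Hu\in L^2_{\rm loc}$ imply $u\in H^1_{\rm loc}$ with local bounds. In particular, $H_\omega$ is continuous in $\omega$ in the strong resolvent sense, and $\dim\ker(L_\omega)$ and $\dim\ker(L_\omega^*)$ are measurable.

A *grid cube* of side $\ell$ is one with $y\in\ell\mathbb Z^n$. We call $3\Lambda$ the *triple* of $\Lambda$. Goodness of $\Lambda$ is a closed condition on the variables $\omega_j$, $j\in3\Lambda$. We identify a subset of $\mathbb Z^n$ with the union of the corresponding unit cells.

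A cube is *very $E$-good* if (1.2) holds with the constants $e^{\sqrt\ell/2}$ and $e^{-\sqrt\ell}$ in place of $e^{\sqrt\ell}$ and $4^{-n}$. For large $\ell$ the triangle inequality gives:

> **(P)** A very $E$-good cube remains good if $H-E$ is perturbed by a multiplication operator of norm at most $e^{-\sqrt\ell}$ on $3\Lambda$.

Finally, set
$$A_k=\{2^k\le|x|<2^{k+1}\},\qquad A_k^+=A_{k-1}\cup A_k\cup A_{k+1},\qquad \psi(x)=e^{|x|^{1/3}},$$
$$\alpha=8n+12,\qquad p=2n\alpha^2+1 .$$
In Sections 4 and 5, all constants and the meaning of "large $\ell$" depend only on $n$, $N$, $r$, and the law of $\omega_0$, unless we say otherwise.

## 3. Functional Analytic Preliminaries

This section is deterministic.

**Definition 3.1.** A locally bounded potential $V$ is *tame from $k_0$ on* if, for all $k\ge k_0$ and $u\in H^1_{\rm loc}$,
$$\|u\|_{A_k}\le\|\psi Hu\|_{A_k^+}+\exp(-2^{2k/5})\|u\|_{A_k^+}.\tag{3.1}$$

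**Theorem 3.2.** *Let $V$ be tame.*

*(i) The operator $\psi L$, with domain $\{u\in\operatorname{dom}(L):\psi Lu\in L^2\}$, is Fredholm. The space $\ker(H)$ is finite-dimensional, and the Fredholm index of $\psi L$ equals $\operatorname{ind}(L)$.*

*(ii) $\operatorname{ind}(L)$ is unaffected by bounded, compactly supported changes of $V$.*

*(iii) Let $V$ and $V_i$, $i\in\mathbb N$, be tame from the same $k_0$ on, with $V_i=V$ for $|x|<2^i$. Then $\operatorname{ind}(\mathcal Q+V_i)=\operatorname{ind}(L)$ for all large $i$.*

*Proof.* We record two consequences of (3.1), which apply to $L$ and $L^*$ separately. Summing squares gives, for $u\in L^2\cap H^1_{\rm loc}$ and $k\ge k_0$,
$$\|u\|_{\{|x|\ge2^k\}}\le2\|\psi Hu\|_{\{|x|\ge2^{k-1}\}}+2\exp(-2^{2k/5})\|u\|.\tag{3.2}$$
Secondly, suppose that $Hu$ has compact support and $\psi^{-1}u\in L^2$. Then, for large $k$,
$$\|u\|_{A_k}\le\exp\big(2^{(k+2)/3}-2^{2k/5}\big)\|\psi^{-1}u\|,\quad\text{and hence}\quad u\in L^2.\tag{3.3}$$

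(i) The operator $\psi L$ is closed. By (3.2),
$$\|u\|\le C\|\psi Lu\|+C\|u\|_{\{|x|<2^k\}}$$
for a fixed large $k$. Restriction to a ball is compact in the graph norm. Hence $\psi L$ has closed range, and its kernel $\ker(L)$ is finite-dimensional. The same argument applies to $\ker(L^*)$.

If $g\perp\operatorname{ran}(\psi L)$, then $\psi g$ solves $L^*(\psi g)=0$ and lies in $L^2$ by (3.3). Conversely, $\psi^{-1}\ker(L^*)$ is orthogonal to the range. Thus the cokernel has dimension $\dim\ker(L^*)$.

(ii) Such a change preserves tameness and is a relatively compact perturbation of $\psi L$.

(iii) Let $a=\dim\ker(L)$, $b=\dim\ker(L^*)$, and $L_i=\mathcal Q+V_i$. Choose $\varphi_1,\dots,\varphi_a$ and $\eta_1,\dots,\eta_b$ in $C_0^\infty$ such that the functionals $(\varphi_s,\cdot)$ form a basis of the dual of $\ker(L)$, and the $(\eta_t,\cdot)$ one of the dual of $\ker(L^*)$. Consider the two systems
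$$L_iu+\sum_tc_t\eta_t=0,\qquad(\varphi_s,u)=0,\quad 1\le s\le a,\tag{3.4}$$
$$L_i^*u+\sum_sc_s\varphi_s=0,\qquad(\eta_t,u)=0,\quad 1\le t\le b.\tag{3.5}$$
With $L$ in place of $L_i$, they have only the trivial solution with $u\in L^2$. Indeed, pairing with $\ker(L^*)$, respectively $\ker(L)$, gives $c=0$, and then $u=0$.

The same is true for $L_i$ when $i$ is large. Otherwise there is a sequence of solutions with $\|u_i\|^2+|c_i|^2=1$. The $u_i$ are bounded in $H^1_{\rm loc}$, and their tails are uniformly small by (3.2). A subsequence therefore converges in norm to a nontrivial solution of the system for $L$, a contradiction.

The operator
$$(u,c)\mapsto\Big(\psi\big(L_iu+\textstyle\sum_tc_t\eta_t\big),\ \big((\varphi_s,u)\big)_s\Big)$$
from $\operatorname{dom}(\psi L_i)\oplus\mathbb C^b$ to $L^2\oplus\mathbb C^a$ is Fredholm with index $\operatorname{ind}(L_i)+b-a$. Its kernel consists of solutions of (3.4). If $(g,c)$ is orthogonal to its range, then $(\psi g,c)$ solves (3.5), and $\psi g\in L^2$ by (3.3). So for large $i$ the operator is bijective, and $\operatorname{ind}(L_i)=a-b$. ∎

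## 4. Local Estimates

We begin by iterating (1.2).

**Lemma 4.1.** *Let $S_0$ be a union of grid cubes of side $\ell$, and let $S_{i+1}$ be the union of the triples of the grid cubes in $S_i$. If all grid cubes in $S_{k-1}$ are $E$-good, then*
$$\|u\|_{S_0}\le3^ne^{\sqrt\ell}\|(H-E)u\|_{S_k}+4^{-k}\|u\|_{S_k}.$$

*Proof.* Each point lies in $3^n$ triples, and $3^{n/2}4^{-n}\le1/4$. Minkowski's inequality therefore gives
$$\|u\|_{S_i}\le3^{n/2}e^{\sqrt\ell}\|(H-E)u\|_{S_{i+1}}+\tfrac14\|u\|_{S_{i+1}}.$$
Iterate this inequality. ∎

For the rest of this section, $\ell$ is large, $|E|\le1$, and
$$\ell^\alpha\le\ell'\le\ell^{\alpha^2},\qquad\kappa=\ell^{4n+5}.$$
Fix a cube $\Lambda'$ of side $\ell'$. Let $\Omega$ be the interior of $2\Lambda'$, and let $\mathcal C$ be the family of grid cubes of side $\ell$ meeting $\Omega$. Then $\#\mathcal C\le(\ell')^n$, and the triples of these cubes lie in $3\Lambda'$. Put
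$$s(\omega,E)=\inf\{\|(H_\omega-E)u\|:u\in H_0^1(\Omega),\ \|u\|=1\}.$$

**Lemma 4.2.** *Suppose that*

*(a) $s(\omega,E)\ge e^{-2\kappa}$, and*

*(b) the $E$-bad members of $\mathcal C$ are covered by fewer than $\ell$ cubes of side $5\ell$.*

*Then $\Lambda'$ is very $E$-good.*

*Proof.* Let $\varrho$ be the distance to the center of $\Lambda'$ in the maximum norm. On the bad cubes, $\varrho$ takes values in fewer than $\ell$ intervals of length $5\ell$. Hence $(\ell'/2,\ell')$ contains an interval of length $\ell'/(4\ell)$ free of such values. Let $\varrho_0$ be its midpoint.

Let $S_0$ be the union of the grid cubes meeting $\{\varrho_0\le\varrho\le\varrho_0+1\}$. Lemma 4.1 applies with $k=\lfloor\ell'/(10\ell^2)\rfloor$. Choose $\chi$ with $\chi=1$ for $\varrho\le\varrho_0$, $\chi=0$ for $\varrho\ge\varrho_0+1$, and $|\nabla\chi|\le1$. Applying (a) to $\chi u$ gives
$$\begin{aligned}\|u\|_{\Lambda'}&\le e^{2\kappa}\big(\|(H-E)u\|_{3\Lambda'}+\|u\|_{S_0}\big)\\&\le e^{3\kappa}\|(H-E)u\|_{3\Lambda'}+e^{2\kappa}4^{-k}\|u\|_{3\Lambda'}.\end{aligned}$$
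Since $6\kappa\le\sqrt{\ell'}$ and $k\ge(\ell')^{3/4}$, the assertion follows. ∎

The next lemma replaces Wegner's estimate. It uses two classical facts.

First, if $F$ has rank at most $D$ and $1+F$ is invertible, then by [GK69, Theorem V.5.1],
$$\|(1+F)^{-1}\|\le(1+\|F\|)^D/|\det(1+F)|.\tag{4.1}$$

Second, let $g$ be analytic near $\{|t|\le6\}$, with $g(0)=1$ and $|g|\le e^S$ there. Cartan's estimate [Le96, Lecture 11, Theorem 4] gives an absolute constant $C$ such that
$$\operatorname{meas}\{t\in[0,1]:|g(t)|<e^{-\kappa}\}\le Ce^{-\kappa/S}.\tag{4.2}$$

**Lemma 4.3.** *Let $\|v\|\le\ell$, and let $B$ be a union of fewer than $\ell$ triples of cubes in $\mathcal C$. Let $\omega^0$ satisfy $|\omega_j^0|\le\ell$ on all cells meeting $\Omega\cup B$, and $s(\omega^0,E)\ge e^{-\ell}$. Keep $\omega_j=\omega_j^0$ for $j\notin B$, and let $\omega_j$, $j\in B$, be random. Then*
$$\mathbb P\big(|\omega_j|\le\ell\text{ for all }j\in B,\ \ s(\omega,E)<2e^{-2\kappa}\big)\le\exp(-\ell^{n+2}).$$

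*Proof.* Let $Y=[-\ell,\ell]^{r\#B}$ be the range of the free variables, and fix $\omega^1\in Y$. Along the segment $\omega^t=\omega^0+t(\omega^1-\omega^0)$ one has
$$H_{\omega^t}-E=T+tZ\quad\text{on }H^1_0(\Omega).$$
Here $T=H_{\omega^0}-E$, and $Z$ is a multiplication operator supported in $B$ with $\|Z\|\le2\ell^2$.

The operator $T$ is closed and bounded below. Let $G=T^{-1}\Pi$, where $\Pi$ is the orthogonal projection of $L^2(\Omega)$ onto $\operatorname{ran}(T)$, and let $K=ZG$. Then $\|G\|\le e^\ell$ and $T+tZ=(1+tK)T$. Hence, whenever the inverse exists,
$$s(\omega^t,E)\ge e^{-\ell}\|(1+tK)^{-1}\|^{-1}.\tag{4.3}$$

We show that $K$ is small outside a subspace of dimension polynomial in $\ell$. Let $B_i$ be $B$ enlarged by $i$ layers of unit cells. Divide $B_\ell$ into small cubes of side $h=1/(100\ell^2)$. Consider those $f$ for which $u=Gf$, extended by zero, has mean zero on every small cube. They form a closed subspace of codimension $D\le C\ell^{3n+1}$.

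For such $f$ we have $\|Tu\|\le\|f\|$. The potential is bounded by $\ell^2$ on $\Omega$. Poincaré's inequality and (2.1), with a cutoff between $B_i$ and $B_{i+1}$, give for $i<\ell$
$$\|u\|_{B_i}\le h\|\nabla u\|_{B_i}\le h\big(\|f\|+(\ell^2+2)\|u\|_{B_{i+1}}\big)\le h\|f\|+\tfrac1{10}\|u\|_{B_{i+1}}.$$
Therefore $\|u\|_B\le(2h+10^{-\ell}e^\ell)\|f\|$, and $\|Kf\|\le\|f\|/12$. It follows that
$$K=K_0+K_1,\qquad\operatorname{rank}K_0\le D,\qquad\|K_0\|\le2\ell^2e^\ell,\qquad\|K_1\|\le\tfrac1{12}.$$

For $|t|\le6$ write
$$1+tK=(1+tK_1)(1+F(t)),\qquad F(t)=t(1+tK_1)^{-1}K_0 .$$
Then $(1+\|F(t)\|)^D\le e^S$ with $S=C\ell^{3n+2}$. The function $g(t)=\det(1+F(t))$ is analytic, $g(0)=1$, and $|g|\le e^S$. If $|g(t)|\ge e^{-\kappa}$, then (4.1) and (4.3) give
$$s(\omega^t,E)\ge\tfrac12e^{-\ell-S-\kappa}\ge2e^{-2\kappa}.$$
By (4.2), the remaining $t\in[0,1]$ have measure at most $C\exp(-\ell^{n+3}/C)$.

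Decompose $Y$ into pyramids over its facets with apex $(\omega^0_j)_{j\in B}$, and integrate along the segments from the apex. The exceptional subset of $Y$ then has Lebesgue measure at most
$$r\,\#B\,(2\ell)^{r\#B}\,C\exp(-\ell^{n+3}/C).$$
The joint density is bounded by $C^{\#B}$, and $\#B\le3^n\ell^{n+1}$. This proves the lemma. ∎

## 5. The Multiscale Argument

The reference configuration $\omega^0$ required in Lemma 4.3 is supplied by the resampling argument of [MT10].

**Lemma 5.1.** *For each $\Lambda\in\mathcal C$, let $F_\Lambda$ be an event of probability at most $\tau$ which depends only on $\omega_j$, $j\in3\Lambda$. Outside a set of probability at most $(\tau\,\#\mathcal C)^\ell$, one can change $\omega$ on a union of fewer than $\ell$ triples so that none of the events $F_\Lambda$ occurs.*

*Proof.* Take independent copies $\omega^{(0)}=\omega,\omega^{(1)},\omega^{(2)},\dots$ and order $\mathcal C$. As long as some event occurs, select the first cube $\Lambda$ for which it does, and replace each $\omega_j$, $j\in3\Lambda$, by its next unused copy.

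Suppose the first $\ell$ selected cubes are $\Lambda_1,\dots,\Lambda_\ell$. Then $F_{\Lambda_i}$ holds for the variables
$$\omega_j^{(t(i,j))},\quad j\in3\Lambda_i,\qquad\text{where } t(i,j)=\#\{i'<i:j\in3\Lambda_{i'}\}.$$
For a fixed sequence of cubes, these families of variables are disjoint for different $i$. So the sequence is selected with probability at most $\tau^\ell$.

Summing over sequences, the procedure stops after fewer than $\ell$ steps, except with probability $(\tau\,\#\mathcal C)^\ell$. Fubini's theorem finishes the proof. ∎

**Proposition 5.2.** *In the setting of Section 4, let $\|v\|\le\ell$. Suppose that each cube in $\mathcal C$ is $E$-bad with probability at most $\ell^{-p}$. Then for every $q$, with probability at least $1-C_q(\ell')^{-q}$, one has $s(\omega,E)\ge2e^{-2\kappa}$ and condition (b) of Lemma 4.2 holds.*

*Proof.* Let $F_\Lambda$ be the event that $\Lambda$ is $E$-bad or that $|\omega_j|>\ell$ for some $j\in3\Lambda$. Its probability is at most $2\ell^{-p}$, and $2\ell^{-p}\#\mathcal C\le e^{-1}$. By Lemma 5.1, except with probability $e^{-\ell}$, there are a set $B$ as in Lemma 4.3 and a configuration $\omega^0$, equal to $\omega$ off $B$, for which no $F_\Lambda$ occurs.

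The triple of a cube that is bad for $\omega$ must then meet $B$. This proves (b). Lemma 4.1 with $k=1$, applied to $\omega^0$ and $u\in H^1_0(\Omega)$, gives $s(\omega^0,E)\ge e^{-\ell}$.

For fixed $B$, let $\mathcal E_B$ be the set of $\omega$ which agree off $B$ with some $\omega^0$ satisfying the hypotheses of Lemma 4.3. This set is closed and depends only on the variables off $B$. Conditioning on these variables, Lemma 4.3 gives
$$\mathbb P\big(\mathcal E_B,\ \ |\omega_j|\le\ell\text{ on }B,\ \ s(\omega,E)<2e^{-2\kappa}\big)\le\exp(-\ell^{n+2}).$$
There are at most $\exp(C\ell\log\ell)$ choices of $B$. The total probability of failure is therefore at most
$$2e^{-\ell}+(3\ell')^n\,\mathbb P(|\omega_0|>\ell).$$
Since $\ell'\le\ell^{\alpha^2}$ and all moments are finite, this is at most $C_q(\ell')^{-q}$. ∎

**Theorem 5.3.** *There is $\ell_*$ with the following property. Let $|E|\le1$ and $\ell_0\ge\max(\ell_*,\|v\|)$. Assume that*
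$$\mathbb P(\Lambda\text{ is $E$-bad})\le\ell_0^{-p}\quad\text{for all cubes of side }\ell_0\text{ with }3\Lambda\subset\{|x|>R_0\}.\tag{5.1}$$
*Then, for every $q$, each cube of side $\ell\ge\ell_0^\alpha$ with $3\Lambda\subset\{|x|>R_0\}$ is very $E$-good with probability at least $1-C_q\ell^{-q}$.*

*Proof.* Choose $\ell_*$ so large that the preceding results apply and $C_{p+1}\le\ell_*$. By Proposition 5.2 and Lemma 4.2, the bound (5.1) at a scale $\ell$ implies the conclusion at all scales in $[\ell^\alpha,\ell^{\alpha^2}]$. In particular, it implies (5.1) at scale $\ell^\alpha$. Induction along the scales $\ell_0^{\alpha^i}$ covers every $\ell\ge\ell_0^\alpha$. ∎

Thus $v$ is localized if and only if (5.1) holds at $E=0$ for some $\ell_0\ge\max(\ell_*,\|v\|)$ and some $R_0$. We then say that $v$ *admits the data* $(\ell_0,R_0)$.

**Corollary 5.4.** *Let $v$ be localized. There is $R_0$ such that for every sufficiently large $\ell_0$ there is $\eta\in(0,1)$ with the following property. With probability at least $1-\ell_0^{-p}$, a given cube as in (5.1) is $E$-good simultaneously for all $|E|\le\eta$ and all models $v'$ with $\|v'-v\|\le\eta$.*

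*In particular, all these models admit the same data, and the localized models form an open set.*

*Proof.* For large $\ell_0\ge\|v\|+1$, the cube is very $0$-good and $|\omega_j|\le\ell_0$ on its triple, with probability at least $1-\ell_0^{-p}$. Take $\eta=e^{-\sqrt{\ell_0}}/(2\ell_0)$ and use (P). ∎

**Remark 5.5.** Let $\chi_j$ be the characteristic function of the cell $j$. Suppose that, for some $\theta\in(0,1)$, $\mu>0$, and all $j,j'$ outside a bounded set,
$$\sup_{0<\eta<1}\mathbb E\|\chi_j(H_\omega-i\eta)^{-1}\chi_{j'}\|^\theta\le Ce^{-\mu|j-j'|}.$$
Then $v$ is localized. To see this, take $\eta=e^{-\ell}$ and a cutoff $\chi$ between $2\Lambda$ and $3\Lambda$, and write
$$\chi u=(H-i\eta)^{-1}\big(\chi Hu-i\eta\chi u+[\mathcal D,\chi]u\big).$$
By Markov's inequality, except with probability $O(\ell^{2n}e^{-\theta\sqrt\ell})$, the resolvent has norm at most $e^{\sqrt\ell}$ from $3\Lambda$ to $\Lambda$, and at most $5^{-n}$ from $3\Lambda\setminus2\Lambda$ to $\Lambda$. This gives (1.2). ⋄

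## 6. The Index Theorem and Some Consequences

Fix $\epsilon\in(0,1/2]$. Let $\mathcal C_k^\epsilon$ be the family of grid cubes of side $\lceil2^{\epsilon k}\rceil$ meeting $A_k^+$. Suppose that $k$ is large and that all of these cubes are $E$-good. Lemma 4.1, with $c\,2^{(1-\epsilon)k}$ layers around $A_k$, gives
$$\|u\|_{A_k}\le\exp(2^{1+k/4})\|(H-E)u\|_{A_k^+}+\exp(-c\,2^{(1-\epsilon)k})\|u\|_{A_k^+},\tag{6.1}$$
where $c=c(n)>0$. For $\epsilon=1/2$, $E=0$, and large $k$, this implies (3.1).

If $v$ is localized, then by Theorem 5.3,
$$\mathbb P(\text{some cube in }\mathcal C_k^\epsilon\text{ is $0$-bad})\le2^{-k}\tag{6.2}$$
for all $k$ beyond a threshold which depends on $v$ only through its data.

*Proof of Theorem 1.4 (i).* By (6.2) and the Borel–Cantelli lemma, $V_\omega$ is almost surely tame. Theorem 3.2 (i) shows that $\ker(H_\omega)$ is finite-dimensional. Using (6.1) along a sequence $\epsilon\downarrow0$ gives $e^{|x|^\beta}u\in L^2$ for all zero modes $u$ and all $\beta<1$.

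By Theorem 3.2 (ii), neither tameness nor the index changes when finitely many $\omega_j$ are altered. By Kolmogorov's zero-one law, the index is almost surely constant. ∎

The following gluing principle is the source of homotopy invariance.

**Proposition 6.1.** *Let $v$ and $v^{(i)}$, $i\in\mathbb N$, admit the same data, and let $v^{(i)}=v$ for $|x|<2^i$. Then $\operatorname{Ind}(v^{(i)})=\operatorname{Ind}(v)$ for all large $i$.*

*Proof.* For $i\ge k+3$, the models $v^{(i)}$ and $v$ agree on the triples of all cubes in $\mathcal C_k^{1/2}$. So the probability that one of these cubes is bad for one of the models is at most $(k+3)2^{-k}$.

This bound is summable. Hence, almost surely, all the potentials are tame from a common $k_0(\omega)$ on. Fix such an $\omega$ at which all the indices take their almost sure values, and apply Theorem 3.2 (iii). ∎

*Proof of Theorem 1.4 (ii) and of its last assertion.* Invariance under changes on a bounded set follows from Theorem 3.2 (ii).

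Let $\|v'-v\|\le\eta$, with $\eta$ as in Corollary 5.4. Define $v^{(i)}=v$ for $|x|<2^i$ and $v^{(i)}=v'$ elsewhere. All these models lie within $\eta$ of $v$, so they admit the same data. Moreover, $v^{(i)}$ differs from $v'$ only on a bounded set. Thus, for large $i$,
$$\operatorname{Ind}(v')=\operatorname{Ind}(v^{(i)})=\operatorname{Ind}(v).$$

Finally, let $\mathcal Q+v_0$ be Fredholm. By Weyl's criterion there are $c_0>0$ and $R_0$ such that $\|Hu\|\ge c_0\|u\|$ for $u\in H^1$ supported in $\{|x|>R_0\}$. A cutoff between $\Lambda$ and $3\Lambda$ gives
$$\|u\|_\Lambda\le c_0^{-1}\big(\|Hu\|_{3\Lambda}+\ell^{-1}\|u\|_{3\Lambda}\big).\tag{6.3}$$
So every large cube with $3\Lambda\subset\{|x|>R_0\}$ is good. ∎

*Proof of Theorem 1.2 (i).* Let $H_0$ be the operator for $\lambda=0$. Then
$$H_0^2=-\Delta+m^2\Phi^2+O(m|\nabla\Phi|).$$
Hence there is $R_0$, independent of $m\ge1$, such that $\|H_0u\|\ge(mc/2)\|u\|$ for $u$ supported in $\{|x|>R_0\}$.

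Let $\varepsilon\le1$, and put $\ell_0=\lceil C_1m\rceil$ with $C_1$ large and independent of $m$. Then $\ell_0\ge\max(\ell_*,\|v\|)$ for the model $v=(m\Phi,\lambda w_1,\dots,\lambda w_r)$. If $\|\lambda W_\omega\|\le mc/4$ on $3\Lambda$, then (6.3) holds with $c_0=c/4$, and $\Lambda$ is good.

Otherwise $|\omega_j|>c_1m^{1/2}/\varepsilon$ for some $j\in3\Lambda$, with $c_1>0$ fixed. Using the moment of order $q=2(n+p)$, this has probability at most $C\varepsilon^qm^{-p}$. For small $\varepsilon$, this is at most $\ell_0^{-p}$.

Thus the model is localized for all $0\le\lambda\le\varepsilon m^{1/2}$. By Theorem 1.4 (ii), its index equals the index at $\lambda=0$, which is given by (1.1). ∎

## 7. The Proof of Theorem 1.5: Scalar Disorder

The set $\mathcal M$ is open by Corollary 5.4. The preceding proof, with $\Phi=\pm1$ and $\lambda=1$, shows that it contains all $m$ with $|m|$ large.

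**Lemma 7.1.** *Fix $d$, a compact set $\mathcal K\subset\mathcal M$, and $M>0$. There is $\ell_0$ with the following property. Let $\Phi$ be self-adjoint with $\|\Phi\|_\infty\le M$. Suppose that in $\{|x|>R_0\}$ its eigenvalues lie in $\mathcal K$, and that its oscillation there on cubes of side $3\ell_0$ is at most $e^{-\sqrt{\ell_0}}$. Then $\mathcal Q+\Phi+W_\omega$ admits the data $(\ell_0,R_0)$.*

*Proof.* The constant mass models are stationary. By Corollary 5.4, Theorem 5.3, and compactness of $\mathcal K$, for large $\ell_0$ and each $m\in\mathcal K$, any cube of side $\ell_0$ is very good with probability at least $1-\ell_0^{-p}/d$.

Freeze $\Phi$ at a point of the cube. Since the disorder is scalar, the resulting operator is a direct sum of $d$ constant mass operators. By Minkowski's inequality the cube is very good for this sum with probability at least $1-\ell_0^{-p}$. Now apply (P). ∎

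Let $\phi$ be a continuous map from $S^{n-1}$ to the self-adjoint matrices with spectrum in $\mathcal M$. By Lemma 7.1, the model $\mathcal Q+\phi(x/|x|)+W_\omega$ is localized. Let $I(\phi)$ be its index.

The integer $I(\phi)$ is additive under direct sums and invariant under constant unitary conjugation. By Theorem 1.4 (ii), it is invariant under homotopies with spectrum in $\mathcal M$.

It also vanishes for constant $\phi$. Indeed, the model is then ergodic, so $\dim\ker(H_\omega)$ is almost surely a finite constant. Its expectation is the sum over all cells of the expected local trace of the kernel projection. These terms are all equal, so they vanish.

*Proof of Theorem 1.5.* Lemma 7.1 shows that $\mathcal Q+\Phi+W_\omega$ is localized. For large $i$, put
$$\Phi^{(i)}(x)=\Phi(x)\ \text{ for }|x|\le2^i,\qquad\Phi^{(i)}(x)=\Phi(2^ix/|x|)\ \text{ for }|x|>2^i .$$
Then $|\nabla\Phi^{(i)}(x)|\le C/|x|$ uniformly in $i$. By Lemma 7.1, these models admit the same data. By Proposition 6.1 and Theorem 1.4 (ii), the index equals $I(\phi)$, where $\phi(\theta)=\Phi(2^i\theta)$ and $i$ is large.

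Fix $m_-$ in the component of $\mathcal M$ which is unbounded below. For $m\in\mathcal M$ and a continuous family $P$ of projections on $S^{n-1}$, define
$$I_m(P)=I\big(mP+m_-(1-P)\big).$$
This is additive, homotopy invariant, and zero for constant $P$. Projections with isomorphic range bundles become homotopic after zero blocks are added. Hence $I_m$ defines a homomorphism $\widetilde K^0(S^{n-1})\to\mathbb Z$.

By Bott periodicity, $\operatorname{ch}\colon\widetilde K^0(S^{n-1})\to\mathbb Z$ is an isomorphism. Consequently
$$I_m(P)=\nu(m)\operatorname{ch}(P)$$
for an integer $\nu(m)$. It is locally constant in $m$, and $\nu(m_-)=0$.

For large $m>0$, the map $mP+m_-(1-P)$ is homotopic to $m(2P-1)$. Taking $P$ smooth, Theorem 1.2 (i) gives $I_m(P)=\operatorname{ch}(P)$. Thus $\nu=1$ near $+\infty$.

It remains to compute $I(\phi)$. Let $J_1,\dots,J_k$ be the components of $\mathcal M$ which meet the spectrum of $\phi$. Let $P_s$ be the corresponding spectral projections, and choose $m_s\in J_s$. A linear homotopy replaces $\phi$ by $\sum_sm_sP_s$.

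For $0\le t\le\pi/2$, define isometries $\iota_t\colon\mathbb C^d\to(\mathbb C^d)^{k+1}$, depending on the point of the sphere, by
$$\iota_t\xi=\big((\sin t)\,\xi,\ (\cos t)P_1\xi,\ \dots,\ (\cos t)P_k\xi\big).$$
The maps $m_-+\iota_t(\phi-m_-)\iota_t^*$ have spectrum in $\{m_-,m_1,\dots,m_k\}$. Up to constant summands, they join $\bigoplus_s\big(m_sP_s+m_-(1-P_s)\big)$ to $\phi$. Therefore
$$I(\phi)=\sum_sI_{m_s}(P_s)=\sum_s\nu(J_s)\operatorname{ch}(P_s),$$
which is (1.3).

Since $\nu$ is locally constant but not constant, $\mathcal M\neq\mathbb R$. ∎

## 8. The Spectrum Near Zero

It remains to prove Theorem 1.4 (iii), which contains Theorem 1.2 (ii), and Theorem 1.2 (iii). The first proof follows the scheme of [DK89].

*Proof of Theorem 1.4 (iii).* Take a large $\ell_0$ and $\eta$ as in Corollary 5.4, and let $\mathcal I=[-\eta,\eta]$. Theorem 5.3 applies at each $E\in\mathcal I$. In the two-cube estimate below, all triples lie in $\{|x|>R_0\}$.

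*Quasimodes.* For an open cube $\Omega$ of side $t$, consider the eigenvalues in $[-2,2]$ of $H_\omega$ with periodic boundary conditions on $\Omega$. Let $\Sigma(\Omega)$ consist of their nearest points in $\mathcal I$. If the potential is bounded by $M$ on $\Omega$, comparison with $\mathcal D$ gives
$$\#\Sigma(\Omega)\le C\big(1+t(M+2)\big)^n .$$
Moreover, let $E\in\mathcal I$ and $\tau\le1$. If a nonzero $u\in H^1_0(\Omega)$ satisfies $\|(H-E)u\|\le\tau\|u\|$, then $\operatorname{dist}(E,\Sigma(\Omega))\le\tau$.

*Two cubes.* We claim that, for $\ell=\ell_0$ and for all $\ell\ge\ell_0^\alpha$, two cubes of side $\ell$ with disjoint triples satisfy
$$\mathbb P(\text{both are $E$-bad for some }E\in\mathcal I)\le\ell^{-p}.\tag{8.1}$$
At scale $\ell_0$ this follows from Corollary 5.4. Assume it at $\ell=\ell_0^{\alpha^i}$, and consider two cubes of side $\ell'\in[\ell^\alpha,\ell^{\alpha^2}]$. If both are $E$-bad, then condition (b) of Lemma 4.2 fails for one of them, or condition (a) fails for both.

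If (b) fails, there are $\ell$ bad subcubes with pairwise disjoint triples. Grouping them in pairs and using independence bounds the probability by
$$2\big((\ell')^{2n}\ell^{-p}\big)^{\lfloor\ell/2\rfloor}\le2\ell^{-\lfloor\ell/2\rfloor}.$$

If (a) fails for both, then $s(\omega,E')<2e^{-2\kappa}$ for the second cube at some $E'$ in the set $\Sigma$ of the first. That set is independent of the second cube. It has at most $(\ell')^{2n}$ elements, except with probability $C_q(\ell')^{-q}$. By Proposition 5.2, this case has probability at most $C_q(\ell')^{2n-q}$. As $\ell_0$ is large, (8.1) follows.

*Polynomially bounded solutions.* Put $R=2^k$ and $\Sigma_k=\Sigma((-4R,4R)^n)$. Fix $k_1$ with $2^{k_1-2}>4\sqrt n+1$. Almost surely, $|\omega_j|\le1+|j|$ for all but finitely many $j$, so that $\#\Sigma_k\le R^{3n}$ eventually.

By (8.1), Theorem 5.3, independence, and the Borel–Cantelli lemma, almost surely the following hold for all large $k$:

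1. For each $E\in\mathcal I$, the $E$-bad members of $\mathcal C_k^{1/2}$ lie in one cube of side $5\lceil R^{1/2}\rceil$.
2. All members of $\mathcal C^{1/2}_{k+k_1}$ are very $E'$-good for every $E'\in\Sigma_k$.

Let $u\ne0$ solve $(H_\omega-E)u=0$, where $E\in\mathcal I$ and $(1+|x|)^{-b}u\in L^2$ for some $b$. By (1), one of the two shells $||x|-R|\le R/3$ and $||x|-2R|\le R/3$ meets only good cubes. Cut $u$ off in the middle of that shell. Lemma 4.1 gives, for large $k$,
$$\|(H-E)\chi u\|\le e^{-R^{1/3}}\|\chi u\|.$$
So $E$ lies within $e^{-R^{1/3}}$ of $\Sigma_k$. By (2) and (P), all members of $\mathcal C^{1/2}_{k+k_1}$ are $E$-good. Now (6.1) shows that $u\in L^2$.

*Conclusion.* Let $P$ be the spectral projection of $H_\omega$ for $\mathcal I$. Let $\chi,\chi'$ be smooth cutoffs near the cell $j$, with $\chi'=1$ on $\operatorname{supp}\chi$. Then
$$\chi P=\chi'(\mathcal D-i)^{-1}\Big(\chi\,\chi'P\,(H-i)P+\big([\mathcal D,\chi]-(H-\mathcal D)\chi\big)\chi'P\Big).$$
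The factor $\chi'(\mathcal D-i)^{-1}$ belongs to the Schatten class $\mathcal B_{2n}$ by [Si05, Theorem 4.1]. Iterating $n$ times and using Hölder's inequality gives $\|\chi_jP\|_{\mathcal B_2}\le C_\omega(1+|j|)^n$.

Hence $(1+|x|)^{-b}P$ is Hilbert–Schmidt for large $b$. By the generalized eigenfunction expansion [PSW89], spectrally almost every $E\in\mathcal I$ admits a nonzero solution of $(H_\omega-E)u=0$ with $(1+|x|)^{-b}u\in L^2$. We have shown that every such $E$ is an eigenvalue. The eigenvalues are countable, so the spectrum in $\mathcal I$ is pure point. ∎

*Proof of Theorem 1.2 (iii).* Fix $\ell$, and take infinitely many disjoint cubes of side $\ell$. For each of them, choose an eigenvalue $\mu$ of $m\Phi$ at its corner. Consider the event that
$$|\lambda\omega_j+(\mu,0,\dots,0)|<1/\ell\quad\text{for all $j$ in the cube}.$$
These events are independent. Their probabilities are bounded below, since $\mu$ is bounded and the law has full support. Almost surely, infinitely many of them occur, for every $\ell$.

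On such a cube far from the origin, $H_\omega$ differs by $O(1/\ell)$ from a constant coefficient operator which has the massless Dirac operator as a direct summand. The latter has spectrum $\mathbb R$. Weyl's criterion yields $\sigma(H_\omega)=\mathbb R$.

For the last assertion, let $\Pi_\omega$ project onto $\ker(H_\omega)$. For each $\varphi\in L^2$, the function
$$\|\Pi_\omega\varphi\|^2=\inf_{t>0}\big(\varphi,t(H_\omega^2+t)^{-1}\varphi\big)$$
is upper semicontinuous in $\omega$. Letting $\varphi$ run through an orthonormal basis shows that $\{\omega:\ker(H_\omega)=\{0\}\}$ is a $G_\delta$ set.

To see that it is dense, prescribe finitely many $\omega_j$ and set all the others equal to $(T,0,\dots,0)$, with $T$ so large that $V_\omega\ge1$ outside a bounded set. Since $\mathcal Q$ is skew-adjoint, $L_\omega+t$ is Fredholm for $\operatorname{Re}t>-1$ and invertible for large $t>0$. By the analytic Fredholm theorem, it is invertible for some arbitrarily small $t>0$. Finally, $L_\omega+t$ is the operator obtained by adding $t/\lambda$ to every $\omega_{j,1}$. ∎

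## References

[AG98] M. Aizenman and G. M. Graf, *Localization bounds for an electron gas*, J. Phys. A **31**, 6783–6806 (1998).

[An93] N. Anghel, *On the index of Callias-type operators*, Geom. Funct. Anal. **3**, 431–438 (1993).

[BCZ19] J.-M. Barbaroux, H. D. Cornean, and S. Zalczer, *Localization for gapped Dirac Hamiltonians with random perturbations: application to graphene antidot lattices*, Doc. Math. **24**, 65–93 (2019).

[BES94] J. Bellissard, A. van Elst, and H. Schulz-Baldes, *The noncommutative geometry of the quantum Hall effect*, J. Math. Phys. **35**, 5373–5451 (1994).

[Bo09] J. Bourgain, *An approach to Wegner's estimate using subharmonicity*, J. Stat. Phys. **134**, 969–978 (2009).

[BS78] R. Bott and R. Seeley, *Some remarks on the paper of Callias*, Commun. Math. Phys. **62**, 235–245 (1978).

[Ca78] C. Callias, *Axial anomalies and index theorems on open spaces*, Commun. Math. Phys. **62**, 213–234 (1978).

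[DK89] H. von Dreifus and A. Klein, *A new proof of localization in the Anderson tight binding model*, Commun. Math. Phys. **124**, 285–299 (1989).

[EGS05] A. Elgart, G. M. Graf, and J. H. Schenker, *Equality of the bulk and edge Hall conductances in a mobility gap*, Commun. Math. Phys. **259**, 185–221 (2005).

[FS83] J. Fröhlich and T. Spencer, *Absence of diffusion in the Anderson tight binding model for large disorder or low energy*, Commun. Math. Phys. **88**, 151–184 (1983).

[Fü25] O. Fürst, *Higher order spectral shift of Euclidean Callias operators*, arXiv:2506.01647.

[Fü26] O. Fürst, *Trace and index of Dirac–Schrödinger operators on open space with operator potentials*, J. Spectr. Theory (2026), DOI 10.4171/JST/618.

[GK69] I. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, Amer. Math. Soc., 1969.

[GKS07] F. Germinet, A. Klein, and J. H. Schenker, *Dynamical delocalization in random Landau Hamiltonians*, Ann. of Math. **166**, 215–244 (2007).

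[GS18] G. M. Graf and J. Shapiro, *The bulk-edge correspondence for disordered chiral chains*, Commun. Math. Phys. **363**, 829–846 (2018).

[GW16] F. Gesztesy and M. Waurick, *The Callias Index Formula Revisited*, Lecture Notes in Math. **2157**, Springer, 2016.

[Ko15] C. Kottke, *A Callias-type index theorem with degenerate potentials*, Commun. Partial Differ. Equ. **40**, 219–264 (2015).

[Kr12] H. Krüger, *Localization for random operators with non-monotone potentials with exponentially decaying correlations*, Ann. Henri Poincaré **13**, 543–598 (2012).

[Le96] B. Ya. Levin, *Lectures on Entire Functions*, Amer. Math. Soc., 1996.

[MT10] R. A. Moser and G. Tardos, *A constructive proof of the general Lovász local lemma*, J. ACM **57**, Art. 11 (2010).

[PS16] E. Prodan and H. Schulz-Baldes, *Non-commutative odd Chern numbers and topological phases of disordered chiral systems*, J. Funct. Anal. **271**, 1150–1176 (2016).

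[PSW89] T. Poerschke, G. Stolz, and J. Weidmann, *Expansions in generalized eigenfunctions of selfadjoint operators*, Math. Z. **202**, 397–408 (1989).

[Si95] B. Simon, *Operators with singular continuous spectrum: I. General operators*, Ann. of Math. **141**, 131–145 (1995).

[Si05] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.

[SS23] H. Schulz-Baldes and T. Stoiber, *Callias-type operators associated to spectral triples*, J. Noncommut. Geom. **17**, 527–572 (2023).

[TK10] J. C. Y. Teo and C. L. Kane, *Topological defects and gapless modes in insulators and superconductors*, Phys. Rev. B **82**, 115120 (2010).
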